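\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Quadratically split groups with good reduction]{The Finiteness Conjecture for groups of types $E_6$, $E_7$ and $E_8$ that split over a quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a two-dimensional global field of characteristic $\neq 2,3$, only finitely many simple groups of types $E_6$, $E_7$, $E_8$ have good reduction at a given divisorial set of places and split over some quadratic extension. These are the types for which the Finiteness Conjecture of Chernousov--Rapinchuk--Rapinchuk for quadratically split groups had been left open. We obtain the same result over function fields of $p$-adic surfaces, $p$ odd, and deduce that these groups have finite genus. Along the way, we show that the Rost invariant classifies the relevant torsors over every field of $u$-invariant at most $16$, and that these torsors satisfy the Hasse principle over two-dimensional global fields, including the formally real ones.
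\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

In 1962, Shafarevich proposed that curves of a given genus over a number field, with good reduction outside a given finite set of primes, should be finite in number. For semi-simple groups, the corresponding statement follows from the work of Borel and Serre \cite{BoSe}, and ultimately rests on reduction theory. No such theory is available over fields of higher dimension. For polynomial rings in one variable, Abramenko, A.~Rapinchuk and I.~Rapinchuk \cite{ARR} used actions on buildings as a substitute, and they asked whether the resulting finiteness of Galois cohomology persists for more general curves. Their question is part of a program whose central problem is the following.

A semi-simple group $G$ over a field $K$ has {\it good reduction} at a discrete valuation $v$ if $G_{K_v}$ extends to a semi-simple group scheme over the valuation ring $\mathcal{O}_v$ of the completion $K_v$. The {\it Finiteness Conjecture} \cite[Conjecture 5.7]{RR} predicts that if $K$ is finitely generated, of good characteristic, then only finitely many $K$-forms of $G$ have good reduction at all places of a {\it divisorial} set $V$, i.e., at the prime divisors of a normal model of $K$ of finite type over $\Z$. There is a geometric version for function fields over fields of Serre's type $(\mathrm{F})$, such as $p$-adic fields (cf.\ \cite[\S 1]{Ra}). The first case beyond global fields is that of {\it two-dimensional global fields}: the function fields of curves over number fields and of surfaces over finite fields.

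Call a group {\it quadratically split} if it splits over some quadratic extension of the base field. This class, first studied by Weisfeiler \cite{Weis}, contains all real groups and has served as a test case for the conjecture. As explained in \cite[\S 1]{Ra}, over two-dimensional global fields the conjecture is known for quadratically split groups of types $A$, $B$, $C$, $G_2$ \cite{CRR1}, of type $F_4$ \cite{CRR2}, and, in characteristic zero, of type $D$ \cite{Ra}. The types $E_6$, $E_7$, $E_8$, for which no classification by invariants was available, are left open there. The goal of this paper is to settle them.

\begin{thm}\label{T:I1}
Let $K$ and $V$ be one of the following:
\begin{itemize}
\item[(a)] a two-dimensional global field of characteristic $\neq 2,3$, with a divisorial set of places;
\item[(b)] the function field of a smooth geometrically integral surface over a finite extension of $\Q_p$, $p$ odd, with the places given by the prime divisors of the surface;
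\item[(c)] the field $\mathbb{F}_q(x,y,z)$, $q$ prime to $6$, with a divisorial set of places.
\end{itemize}
Then there are only finitely many isomorphism classes of quadratically split simply connected $K$-groups of types $E_6$, $E_7$, $E_8$ that have good reduction at all $v \in V$.
\end{thm}

The splitting extension is allowed to depend on the group, and to ramify in $V$. The groups may be anisotropic, and in type $E_7$ may have a nontrivial Tits algebra. It follows that the genus of each of these groups is finite (Corollary \ref{C:genus}). We do not prove the conjecture for groups that are not quadratically split.

The proof depends on two results of independent interest. First, we obtain a classification by the Rost invariant $R_G \colon H^1(F,G) \to H^3(F,\Q/\Z(2))$. We write $u(F) \leq 16$ if every quadratic form over $F$ in more than $16$ variables is isotropic.

\begin{thm}\label{T:I2}
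Let $F$ be an infinite field of characteristic $\neq 2$ with $u(F) \leq 16$, and let $G$ be a simply connected $F$-group of type ${}^2\!E_6$, $E_7$ or $E_8$ that splits over a quadratic extension $L/F$. Then $R_G$ is injective on $H^1(L/F,G) = H^1(\mathrm{Gal}(L/F),G(L))$.
\end{thm}

The bound $16$ cannot be replaced by $32$. The main idea is that modulo $2$, the root lattice $E_n$ has the same bilinear form as $A_n$. This lets us attach to a torsor a hermitian form of rank $n+1$, even though $E_6$ has no subsystem $A_6$. The form is not an invariant of the torsor, but we show that over these fields it determines the torsor.

Second, we treat formally real fields, where the Rost invariant alone is not enough. An approximation argument on real curves leads to the following.

\begin{thm}\label{T:I3}
Let $K$ be a two-dimensional global field of characteristic $\neq 2$, and let $G$ be a simply connected $K$-group of type ${}^2\!E_6$, $E_7$ or $E_8$ that splits over a quadratic extension $L/K$. Then the map
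$$
H^1(L/K,G) \longrightarrow \prod_v H^1(K_v,G),
$$
where $v$ runs through all discrete valuations of $K$, is injective.
\end{thm}

\section{Admissible tori and hermitian forms}\label{S:tori}

In \S\S\ref{S:tori}--\ref{S:Rost}, $F$ is an infinite field of characteristic $\neq 2$, and $L = F(\sqrt{d})$ is a quadratic extension with nontrivial automorphism $\sigma$ and norm $N$. We set $A = F^{\times}/N(L^{\times})$, a group of exponent $2$, and use the same letter for an element of $F^{\times}$ and its class in $A$. The use of admissible tori and their structure constants goes back to Harder, Weisfeiler and Chernousov; see \cite{Weis}, \cite{Ch1}, \cite{Ch2} and \cite[Ch.~6]{PlRa}.

\vskip1mm

\noindent {\bf 2.1. Quadratic and hermitian forms.} We write $\pf{a_1,\ldots,a_m} = \bigotimes_i \langle 1,-a_i \rangle$, and let $(a_1,\ldots,a_m) \in H^m(F,\mu_2)$ be the corresponding symbol. Hermitian forms are nondegenerate and relative to $L/F$. The trace form of $h = \langle a_1,\ldots,a_m \rangle$ is the quadratic form $q_h = \pf{d} \otimes \langle a_1,\ldots,a_m \rangle$. By Jacobson's theorem, $q_h$ determines $h$; the two forms represent the same elements and are isotropic simultaneously. We will use the following facts (see \cite{EKM}).

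\begin{itemize}
\item[(Q1)] The nonzero values of a Pfister form are its similarity factors. An isotropic Pfister form is hyperbolic, and then its subforms of more than half the dimension are isotropic.
\item[(Q2)] If an anisotropic form $\varphi$ represents $e$ and is hyperbolic over the function field of a Pfister form $\pi$, then $\varphi \simeq \pi \otimes (\langle e \rangle \perp \varphi')$ for some $\varphi'$.
\item[(Q3)] The Arason invariant $e_3 \colon I^3F \to H^3(F,\mu_2)$ has kernel $I^4F$. One has $(d,a,b) = 0$ if and only if $\pf{d,a}$ represents $b$.
\item[(Q4)] An anisotropic form in $I^4F$ has dimension $0$, $16$, or $\geq 24$ (Arason--Pfister, Hoffmann \cite{Ho}). A $16$-dimensional form in $I^4F$ is similar to a Pfister form.
\item[(Q5)] A form is torsion in the Witt ring if and only if all its signatures vanish.
\end{itemize}

\vskip1mm

\noindent {\bf 2.2. Admissible tori.} Let $G$ be a simply connected $F$-group of type $E_n$ that splits over $L$. A maximal $F$-torus is {\it admissible} if it splits over $L$ and $\sigma$ acts on its characters by $-1$.

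The restriction of scalars of the flag variety of $G_L$ is $F$-rational, so there is a Borel subgroup $B \subset G_L$ opposite to $\sigma(B)$. Then $T = B \cap \sigma(B)$ is a maximal $F$-torus split by $L$, and $\sigma$ takes positive roots to negative ones. In the inner type ${}^1\!E_6$, it therefore acts as the longest element of the Weyl group. In types ${}^2\!E_6$, $E_7$, $E_8$ it acts as $-1$, so $T$ is admissible. Until \S6.3 we consider only these three types, and we fix an admissible torus $T$.

Let $X$ be the cocharacter lattice of $T$. We identify it with the root lattice, normalized so that $(\alpha,\alpha) = 2$ for roots $\alpha$. With $\mathbb{S} = \mathrm{R}^{(1)}_{L/F}(\mathbb{G}_m)$, we have
$$
T = X \otimes \mathbb{S} \quad \text{and} \quad H^1(F,T) = X \otimes A.
$$
For $\xi,\xi' \in X \otimes A$, we write $\xi \sim \xi'$ if they have the same image in $H^1(F,G)$. The twisted group ${}_{\xi}G$ again contains $T$, and $\xi + \eta \sim \xi$ if and only if $\eta$ has trivial image in $H^1(F,{}_{\xi}G)$.

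Let $E$ be a $G$-torsor that is trivial over $L$, and let $B$ be a Borel subgroup of $G_L$ containing $T_L$. The natural map
\begin{equation}\label{E:open}
E/T \longrightarrow \mathrm{R}_{L/F}(E_L/B)
\end{equation}
is an open immersion, since over $L$ it becomes $G/T \to G/B \times G/B^{-}$. Hence $E/T$ is $F$-rational. Each $y \in (E/T)(F)$ gives a class $\xi_y \in H^1(F,T)$, that of the fiber of $E$ over $y$, and $\xi_y$ maps to the class of $E$. In particular,
\begin{equation}\label{E:onto}
X \otimes A \longrightarrow H^1(L/F,G) \quad \text{is surjective.}
\end{equation}

A class in $H^1(F,T)$ will be called {\it positive} if it is trivial over every real closure of $F$. Equivalently, its coordinates $\lambda$ in a basis of $X$ are {\it positive}, meaning that $\lambda > 0$ at every ordering at which $d < 0$. By (Q5), the forms $\pf{d,\lambda}$ are then torsion.

\vskip1mm

\noindent {\bf 2.3. Subgroups of type $A$.} Since $\sigma$ acts by $-1$, the subgroup $G_{\Psi}$ generated by the root subgroups of any root subsystem $\Psi$ is defined over $F$. Suppose that $\Psi$ has type $A_m$, with base $\delta_0,\ldots,\delta_{m-1}$ numbered consecutively. Consider the universal cover of $G_{\Psi}$ with its maximal torus, and the group $\mathrm{SU}(\langle 1,\ldots,1 \rangle)$ of the same rank with its diagonal torus. These are $L/F$-forms of the same pair, with the same action of $\sigma$ on the roots. So they differ by a class in $H^1(F,\mathbb{S}^{m+1}/\mathbb{S}) = A^{m+1}/A$. We obtain a central $F$-isogeny
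\begin{equation}\label{E:SU}
\mathrm{SU}(\langle a_0,\ldots,a_m \rangle) \longrightarrow G_{\Psi}
\end{equation}
taking the diagonal torus into $T$, and its standard simple coroots to the $\delta_i$.

For $m = 1$, this shows that the rank one subgroup $G_{\alpha}$ attached to a root $\alpha$ is $\mathrm{SU}(\langle 1,-c_{\alpha} \rangle)$, which is the group $\mathrm{SL}_1$ of the quaternion algebra $(d,c_{\alpha})$, for a unique $c_{\alpha} \in A$. In (\ref{E:SU}) we then have $c_{\delta_i} = -a_ia_{i+1}$. The case $m = 2$ gives $c_{\alpha+\beta} = -c_{\alpha}c_{\beta}$ whenever $\alpha$, $\beta$, $\alpha+\beta$ are roots. Thus $\alpha \mapsto -c_{\alpha}$ extends to a homomorphism $\kappa \colon X \to A$. If $\omega = \alpha + \beta$ is a sum of two {\it orthogonal} roots, we set
$$
c_{\omega} = \kappa(\omega) = c_{\alpha}c_{\beta}.
$$
Twisting $G$ by $x \otimes \lambda$ twists $G_{\alpha}$ by the class $\lambda^{(x,\alpha)}$ of its adjoint torus. So it multiplies $c_{\alpha}$ by $\lambda^{(x,\alpha)}$, and $c_{\omega}$ by $\lambda^{(x,\omega)}$.

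\vskip1mm

\noindent {\bf 2.4. Chains and the Rost invariant.} By a {\it chain} we mean a sequence $x_0,\ldots,x_{m-1} \in X$ in which each term is a root or a sum of two orthogonal roots, and $(x_i,x_j)$ is odd exactly when $|i-j| = 1$. The {\it form of the chain} is the hermitian form
$$
h = \langle a_0,\ldots,a_m \rangle \quad \text{with} \quad c_{x_i} = -a_ia_{i+1},
$$
which is defined up to a scalar. For $\xi = \sum_i x_i \otimes \lambda_i$, we set
$$
h_{\xi} = \langle a_0\lambda_0,\ a_1\lambda_0\lambda_1,\ \ldots,\ a_{m-1}\lambda_{m-2}\lambda_{m-1},\ a_m\lambda_{m-1} \rangle.
$$
By \S2.3, this is the form of the same chain in ${}_{\xi}G$. Every $(m+1)$-tuple in $A$ with product $a_0 \cdots a_m$ occurs as the tuple of entries of some $h_{\xi}$.

We need three properties of the Rost invariant (see \cite{GMS} and \cite[Lemme 7]{Gi}). Under the twisting bijection, $R_G$ corresponds to $R_G(\xi) + R_{{}_{\xi}G}$. The invariant $R_G$ restricts to the Rost invariant of the simply connected group of any irreducible root subsystem. For $\mathrm{SL}_1$ of a quaternion algebra $Q$, it sends $\lambda \in F^{\times}/\mathrm{Nrd}(Q^{\times})$ to $(\lambda) \cup [Q]$. Here $H^3(F,\mu_2)$ is identified with the $2$-torsion of $H^3(F,\Q/\Z(2))$ by the Merkurjev--Suslin theorem.

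\begin{lemma}\label{L:chain}
Let $h$ be the form of a chain $(x_i)$, and let $\xi = \sum_i x_i \otimes \lambda_i$.

\noindent {\rm (1)} We have $q_{h_{\xi}} - q_h \in I^3F$ and $R_G(\xi) = e_3(q_{h_{\xi}} - q_h)$.

\noindent {\rm (2)} If the chain is the base of a subsystem of type $A_m$ and $h_{\xi} \simeq h$, then $\xi \sim 0$.
\end{lemma}
\begin{proof}
(1) By successive twisting, we may assume that $\xi = x_i \otimes \lambda$. If $x_i$ is a root, then $R_G(\xi) = (d,c_{x_i},\lambda)$. If it is a sum of two orthogonal roots, we get the same formula by adding their contributions. On the other hand, $q_h - q_{h_{\xi}}$ is the class of $a_i\pf{d,c_{x_i},\lambda}$.

(2) By (\ref{E:SU}), $\xi$ comes from a class in $H^1(F,\mathrm{SU}(h))$ whose image in $H^1(F,\mathrm{U}(h))$ is the class of $h_{\xi}$. The map between these two sets has trivial kernel, because $\det \colon \mathrm{U}(h)(F) \to \mathbb{S}(F)$ is surjective.
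\end{proof}

\section{Some auxiliary results}\label{S:aux}

We begin with a hermitian analogue of the known fact that complementary $4$-dimensional subforms of a $3$-fold Pfister form are similar.

\begin{lemma}\label{L:half}
Assume that $u(F) \leq 16$. Let $h$, $h'$ be nonisometric hermitian forms of the same rank such that $q_h - q_{h'} \in I^4F$. Then
$$
h \simeq f \perp r \quad \text{and} \quad h' \simeq \mu f \perp r
$$
for some forms $f$, $r$ and some $\mu \in F^{\times}$, where $f$ has rank $4$ and $(d,\mu,\det f) = 0$.
\end{lemma}
\begin{proof}
By (Q4), the anisotropic part of $h \perp -h'$ has rank $8$, and its trace form is similar to a Pfister form. Two forms of positive rank with isotropic difference represent a common nonzero value. Splitting off such values, we obtain $h \simeq f \perp r$ and $h' \simeq f' \perp r$, where $f$ and $f'$ have rank $4$ and $\psi = f \perp -f'$ is anisotropic.

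After scaling, we may assume that $f = f_0 \perp \langle \delta \rangle$ with $f_0 = \langle s,t,st \rangle$, so that $\delta = \det f$. The form $\rho = \langle 1 \rangle \perp f_0$ has trace form $\pf{d,-s,-t}$. By (Q1), $q_{f_0}$ is isotropic over the function field of $q_{\rho}$, and hence $q_{\psi}$ is hyperbolic there. Applying (Q2) to a value of $f_0$, and then (Q1), we get $\psi \simeq \rho \perp -\mu\rho$ for some $\mu$. Cancelling $f_0$ gives
\begin{equation}\label{E:half}
\langle \delta \rangle \perp -f' \simeq \langle 1 \rangle \perp -\mu\rho.
\end{equation}
So $\delta = N(z) - \mu e$, where $z \in L$ and $e$ is a value of $\rho$. If $e \neq 0$, we replace $\mu$ by $\mu e$, which does not change $\mu\rho$. In either case, the hermitian form $\langle 1,-\mu \rangle$ now represents $\delta$. Thus $(d,\mu,\delta) = 0$ and $\langle 1,-\mu \rangle \simeq \langle \delta,-\mu\delta \rangle$. The right-hand side of (\ref{E:half}) is therefore $\langle \delta \rangle \perp -\mu f$, and $f' \simeq \mu f$.
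\end{proof}

The next lemma will allow us to change the splitting field. Its proof is suggested by the degree $5$ invariant of $E_8$ (cf.\ \cite{GS}). It uses Garibaldi's theorem \cite{Ga} (see also \cite{Ch1}) that {\it the Rost invariant of the split simply connected group of type $E_7$ has trivial kernel}.

\begin{lemma}\label{L:E8}
Assume that $\mathrm{char}\: F \neq 2,3$ and that $I^5F$ is torsion-free. Let $G$ be the split group of type $E_8$, and let $\xi \in H^1(L/F,G)$. If $R_G(\xi) = 0$ and $\xi$ is trivial over every real closure of $F$, then $\xi$ is trivial.
\end{lemma}
\begin{proof}
Choose a subsystem $\Psi$ of type $A_8$, with base $\delta_0,\ldots,\delta_7$. Since $-1$ lies in the Weyl group, the orthogonal roots $\delta_0,\delta_2,\delta_4,\delta_6$ extend to a set of eight orthogonal roots. These give an $F$-homomorphism $\mathrm{SL}_2^8 \to G$, and we take for $T$ the image of $\mathbb{S}^8$. We identify its root system with that of the split torus by conjugating in $\mathrm{SL}_2^8(L)$. Then $c_{\delta_i} = 1$ for even $i$, so we may take the form $h$ of the chain $(\delta_i)$ to be the sum of $\langle 1 \rangle$ and four hyperbolic planes.

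As $[X : \Z\Psi] = 3$, it follows from (\ref{E:onto}) that $\xi$ is represented by some $\sum \delta_i \otimes \lambda_i$. By Lemma \ref{L:chain}(1), the $20$-dimensional trace form of $h_{\xi} \perp \langle -1 \rangle$ lies in $I^4F$. Using (Q4), we obtain $h_{\xi} \simeq \langle 1 \rangle \perp g$ with $q_g \simeq a\pi$, where $\pi$ is a $4$-fold Pfister form.

Suppose that the Pfister form $\pi \perp a\pi$ is definite at some ordering. Then $d < 0$ and $h_{\xi}$ is definite there. Over the real closure, the homomorphism $\kappa$ of ${}_{\xi}G$ is therefore trivial on $\Z\Psi$, hence on $X$. So the Killing form of ${}_{\xi}G$ is negative definite on the Lie algebras of $T$ and of all the $G_{\alpha}$, and thus on the whole Lie algebra. This is impossible, since ${}_{\xi}G$ is split over the real closure.

Consequently, $\pi \perp a\pi$ is torsion, hence hyperbolic. Its subform $\langle 1 \rangle \perp a\pi$ is then isotropic, and so is $h_{\xi}$. By (\ref{E:SU}), the group ${}_{\xi}G$ has an $F$-cocharacter that is conjugate to a coroot, hence an $F$-parabolic subgroup with Levi factor of type $E_7$. So $\xi$ comes from the corresponding split Levi subgroup $M \subset G$. Since $M/[M,M] \simeq \mathbb{G}_m$, it comes from $[M,M]$, and Garibaldi's theorem shows that it is trivial.
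\end{proof}

The remaining two lemmas are standard.

\begin{lemma}\label{L:unram}
Let $\mathcal{O}$ be a discrete valuation ring whose residue field $k$ has characteristic $\neq 2$, and let $\mathscr{E}$ be a torsor under an absolutely almost simple simply connected $\mathcal{O}$-group. Then the $2$-primary part of the Rost invariant of the generic fiber of $\mathscr{E}$ has zero residue.
\end{lemma}
\begin{proof}
The invariant vanishes over the function field of $\mathscr{E}$. The special fiber $\mathscr{E}_k$ defines a valuation of this field with ramification index $1$ over $\mathcal{O}$. So the residue lies in the kernel of $\mathrm{Br}(k) \to \mathrm{Br}(k(\mathscr{E}_k))$. This kernel is trivial by the Hochschild--Serre spectral sequence, because over the separable closure of $k$, the variety $\mathscr{E}_k$ has only constant units and trivial Picard group.
\end{proof}

\begin{lemma}\label{L:section}
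Let $\Omega \subset [a,b] \times \R^m$ be an open set with nonempty connected fibers over $[a,b]$. Then $\Omega \to [a,b]$ has a continuous section with any prescribed values at $a$ and $b$.
\end{lemma}
\begin{proof}
By compactness, there is a piecewise constant section that takes the prescribed values near the endpoints. At a jump, join the two values by a path in the fiber. This path also lies in all nearby fibers, so we can traverse it over a short interval.
\end{proof}

\section{The kernel of the Rost invariant}\label{S:Rost}

In this section, $G$ is of type ${}^2\!E_6$, $E_7$ or $E_8$, of rank $n$, and $T$ is an admissible torus. We work under one of the following assumptions:
$$
\mathrm{(U)} \ \ u(F) \leq 16; \qquad\qquad \mathrm{(T)} \ \ I^4F \ \text{is torsion-free}.
$$

\noindent {\bf 4.1. A chain of length $n$.} Label a base of the root system as $\alpha_1,\ldots,\alpha_{n-1},\gamma$, where the $\alpha_i$ form a diagram of type $A_{n-1}$, numbered consecutively, and $\gamma$ is joined to $\alpha_3$. Set
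$$
\alpha_0 = \gamma + \alpha_2.
$$
This is a sum of two orthogonal roots, and
\begin{equation}\label{E:Gram}
(\alpha_0,\alpha_1) = -1, \quad (\alpha_0,\alpha_2) = 2, \quad (\alpha_0,\alpha_3) = -2, \quad (\alpha_0,\alpha_i) = 0 \ \ (i \geq 4).
\end{equation}
So $\alpha_0,\ldots,\alpha_{n-1}$ is both a chain and a basis of $X$. Let $h = \langle a_0,\ldots,a_n \rangle$ be its form. Then $h_{\xi}$ is defined for every $\xi = \sum \alpha_i \otimes \lambda_i \in X \otimes A$. We note that
\begin{equation}\label{E:Levi}
\text{if $\xi$ and $\xi'$ have the same coordinate $\lambda_0$ and $h_{\xi} \simeq h_{\xi'}$, then $\xi \sim \xi'$.}
\end{equation}
Indeed, we can cancel the common entry $a_0\lambda_0$ and apply Lemma \ref{L:chain}(2) to the chain $\alpha_1,\ldots,\alpha_{n-1}$ in ${}_{\xi}G$. The next lemma replaces the missing rank one subgroup in the direction of $\alpha_0$.

\begin{lemma}\label{L:move}
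Let $\omega$ be a sum of two orthogonal roots, and let $\lambda \in F^{\times}$ satisfy $(d,\lambda,c_{\omega}) = 0$. Assume either that {\rm (U)} holds, or that {\rm (T)} holds and $\lambda$ is positive. Then $\omega \otimes \lambda \sim 0$.
\end{lemma}
\begin{proof}
The roots orthogonal to a given root form an irreducible system, of type $A_5$, $D_6$ or $E_7$. So the Weyl group is transitive on pairs of orthogonal roots, and we may choose the base so that $\omega = \alpha_0$.

The chain $\alpha_2,\alpha_3,\gamma$ is the base of a subsystem of type $A_3$. Its form is $f = \langle a_2,a_3,a_4,b \rangle$, where $a_2a_3a_4b = c_{\omega}$, and $f_{\omega \otimes \lambda} = \lambda f$. By (Q3) and (Q1), $c_{\omega}$ is a similarity factor of $\pf{d,\lambda}$. Hence, in the Witt ring,
$$
q_f - q_{\lambda f} = \pf{d,\lambda} \otimes \langle a_2,a_3,a_4,a_2a_3a_4 \rangle = a_2\pi, \quad \text{where} \ \ \pi = \pf{d,\lambda,-a_2a_3,-a_2a_4}.
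$$
By Lemma \ref{L:chain}(2), we have $\omega \otimes \lambda \sim 0$ as soon as $\pi$ is hyperbolic. If $\lambda$ is positive, then $\pi$ is torsion, which settles the case of (T).

Now assume (U), and let $g = \langle a_2,\ldots,a_6 \rangle$ be the form of the chain $\alpha_2,\ldots,\alpha_5$. We claim that $g$ has a subform $g_0$ of rank $3$ such that $g_0 \perp -\lambda g_0$ is isotropic. This is clear if $g$ is isotropic. Otherwise, since the trace form of $g \perp -\lambda g$ has dimension $20$, there are nonzero vectors $w$, $w'$ with $g(w,w) = \lambda g(w',w')$. Any $3$-dimensional subspace containing them will do.

Choose $\eta = \sum_{i=2}^5 \alpha_i \otimes \mu_i$ so that $g_{\eta}$ is a diagonalization of $g$ whose first three entries form $g_0$. By (\ref{E:Gram}), twisting by $\eta$ does not change $c_{\omega}$, and twisting by $\omega \otimes \lambda$ does not change $g$. The form $\pi$ computed for ${}_{\eta}G$ is isotropic, hence hyperbolic, so $\eta + \omega \otimes \lambda \sim \eta$. Applying Lemma \ref{L:chain}(2) to $\eta$, both in $G$ and in ${}_{\omega \otimes \lambda}G$, we conclude that
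\[
\omega \otimes \lambda \ \sim \ \eta + \omega \otimes \lambda \ \sim \ \eta \ \sim \ 0. \qedhere
\]
\end{proof}

\begin{prop}\label{P:isom}
Let $\xi \in X \otimes A$ be such that $h_{\xi} \simeq h$. Assume either that {\rm (U)} holds, or that {\rm (T)} holds and $\xi$ is positive. Then $\xi \sim 0$.
\end{prop}
\begin{proof}
Let $\lambda = \lambda_0$ be the coordinate of $\xi$ at $\alpha_0$. Since $h$ represents $a_0\lambda$, we can write
$$
a_0\lambda = a_0N(z) + b,
$$
where $z \in L$ and $b$ is a value of $\langle a_1,\ldots,a_n \rangle$. If $b = 0$, then $\lambda = 1$ in $A$, and (\ref{E:Levi}) applies. Otherwise, $\langle a_1,\ldots,a_n \rangle \simeq \langle b,b_2,\ldots,b_n \rangle$ for some $b_i$. Take $\eta$ with $h_{\eta} = \langle a_0,b,b_2,\ldots,b_n \rangle$; then $\eta \sim 0$ by (\ref{E:Levi}). Set $\zeta = \eta + \alpha_0 \otimes \lambda$, so that
$$
h_{\zeta} = \langle a_0\lambda,b\lambda,b_2,\ldots,b_n \rangle.
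$$
The element $\lambda$ is represented by $\pf{d,-a_0b}$, which has two consequences. First, $h_{\zeta} \simeq h_{\eta} \simeq h_{\xi}$, so $\zeta \sim \xi$ by (\ref{E:Levi}). Second, in ${}_{\eta}G$ we have $c_{\alpha_0} = -a_0b$, so $(d,\lambda,c_{\alpha_0}) = 0$, and Lemma \ref{L:move} gives $\zeta \sim \eta$. Thus $\xi \sim 0$.
\end{proof}

\vskip1mm

\noindent {\bf 4.2. Conclusion of the argument.}

\begin{thm}\label{T:kernel}
Let $\xi \in X \otimes A$ be such that $R_G(\xi) = 0$. Assume either that {\rm (U)} holds, or that {\rm (T)} holds and $\xi$ is positive. Then $\xi \sim 0$.
\end{thm}
\begin{proof}
By Lemma \ref{L:chain}(1) and (Q3), we have $q_{h_{\xi}} - q_h \in I^4F$. If $\xi$ is positive, all signatures of this class vanish. Under (T) it is then zero, and Proposition \ref{P:isom} applies.

Now assume (U). By Proposition \ref{P:isom} and twisting, $h_{\eta} \simeq h_{\eta'}$ implies $\eta \sim \eta'$ for all $\eta$, $\eta'$. We may thus suppose that $h_{\xi} \not\simeq h$, and write $h \simeq f \perp r$ and $h_{\xi} \simeq \mu f \perp r$ as in Lemma \ref{L:half}. Choose $\eta$ so that $h_{\eta} = \langle b_0,\ldots,b_n \rangle$, where $\langle b_1,\ldots,b_4 \rangle \simeq f$ and the other entries diagonalize $r$. Then $\eta \sim 0$. Set $\omega = \alpha_1 + \alpha_3$ and $\zeta = \eta + \omega \otimes \mu$. We have $h_{\zeta} \simeq \mu f \perp r$, so $\zeta \sim \xi$. Finally, in ${}_{\eta}G$ we have $c_{\omega} = b_1b_2b_3b_4 = \det f$, so $\zeta \sim \eta$ by Lemma \ref{L:move}.
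\end{proof}

\noindent {\it Proof of Theorem \ref{T:I2}.} By (\ref{E:onto}), two classes with the same Rost invariant are represented by some $\xi,\xi' \in X \otimes A$. Apply Theorem \ref{T:kernel} to $\xi' - \xi$ and the group ${}_{\xi}G$. \hfill $\Box$

\vskip2mm

\noindent {\bf Remark.} The field $F = \mathbb{C}(\!(t_1)\!)\cdots(\!(t_5)\!)$ has $u$-invariant $32$. Apply the Tits construction to the octonion algebra with invariant $(t_1,t_2,t_3)$ and the reduced Albert algebra with $f_3 = (t_1,t_2,t_3)$ and $f_5 = (t_1,\ldots,t_5)$. The resulting group of type $E_8$ splits over $F(\sqrt{t_1})$ and has trivial Rost invariant, but is not split, since its degree $5$ invariant is $f_5$ (see \cite{GS}). So Theorem \ref{T:I2} fails for this field.

\section{The Hasse principle}\label{S:real}

\noindent {\bf 5.1. Real points.} Let $K = k(C)$, where $C$ is a smooth projective geometrically integral curve over a number field $k$. Since $\mathrm{cd}_2\, K(\sqrt{-1}) \leq 3$, we have $I^4K(\sqrt{-1}) = 0$, and therefore $K$ satisfies (T) (see \cite[\S 35]{EKM}).

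For an open set $U \subset C$, we let $U(\R)$ denote the disjoint union of the sets of real points of $U$ over all embeddings $k \to \R$. Thus $C(\R)$ is a finite union of circles. For a closed point $v$ of $C$, the field $K_v$ has finitely many orderings, which correspond to the half-branches of $C(\R)$ at the points lying over $v$. By Tarski's principle, an element of $K^{\times}$ is positive in the sense of \S2.2 if it takes positive values at almost all points of $C(\R)$ where $d < 0$. Likewise, if a torsor over $U$ has a real point above every point of $U(\R)$, then it is trivial over every real closure of $K$.

A semi-simple group scheme over $U$, together with a torsor under it, becomes constant over the henselization of $U \times_k \R$ at a real point. Hence the set of points of $U(\R)$ at which the torsor is trivial is open and closed.

The following result produces the positive classes required in Theorem \ref{T:kernel}. It is an approximation statement in the spirit of Scheiderer \cite{Sch} and Benoist--Wittenberg \cite{BW}.

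\begin{prop}\label{P:sign}
Let $G$ be a simply connected $K$-group with a torus $T$ that is admissible for $L = K(\sqrt{d})$. Let $E$ be a $G$-torsor that is trivial over $L$, and set $Y = E/T$. Suppose that for every closed point $v$ of $C$, there is $y_v \in Y(K_v)$ with $\xi_{y_v}$ positive. Then there is $y \in Y(K)$ with $\xi_y$ positive.
\end{prop}
\begin{proof}
Choose an open cell in the split flag variety $E_L/B$. Its restriction of scalars is an affine space $\mathbb{A}^m_K$, and by (\ref{E:open}), $Y^{\circ} = Y \cap \mathbb{A}^m_K$ is open and dense in both $Y$ and $\mathbb{A}^m_K$. Choose a finite set $\Sigma$ of closed points such that $d$ is a unit on $U = C \setminus \Sigma$, and such that $G$, $T$, $B$, $E$, the immersion (\ref{E:open}) and the cell all spread out over $U$. We also arrange that every circle of $C(\R)$ contains a point over $\Sigma$. Then
$$
M = \{ x \in U(\R) \ \vert \ d(x) < 0 \}
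$$
is a finite union of open intervals with endpoints over $\Sigma$. If $M$ is empty, any $y \in Y(K)$ will do, so assume that it is not.

For $x \in M$, let $\Omega_x \subset \R^m$ be the set of points of $Y^{\circ}_x(\R)$ that lift to $E_x(\R)$. The union $\Omega \subset M \times \R^m$ of these sets is open and semi-algebraic. It suffices to find $y \in K^m$ such that $y(x) \in \Omega_x$ for all $x \in M$.

The set $Y^{\circ}(K_v)$ is dense in $Y(K_v)$, and $\xi_{y_v}$ is a locally constant function of $y_v$. So we may assume that $y_v \in Y^{\circ}(K_v)$. Fix a closed point $v_{\infty} \notin \Sigma$ whose residue field has no real embedding. By the Riemann--Roch theorem, there is $y_1 \in K^m$, regular outside $\Sigma \cup \{v_{\infty}\}$, that approximates the $y_v$ for $v \in \Sigma$ so closely that $\xi_{y_1}$ is positive over these $K_v$. This means that $y_1(x) \in \Omega_x$ for all $x \in M$ near the endpoints of the intervals.

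In particular, $E_x(\R) \neq \emptyset$ near the endpoints, hence for all $x \in M$. The group of real points of a simply connected group is connected \cite[Proposition 7.6]{PlRa}. So the image of $E_x(\R)$ is a connected open subset of a complex flag manifold. The set $\Omega_x$ is obtained from it by removing a proper complex subvariety, and is therefore nonempty and connected. By Lemma \ref{L:section}, there is a continuous section $s$ of $\Omega \to M$ that coincides with $y_1$ outside a compact subset of $M$.

It remains to approximate $s$. Let $R = k[C \setminus \{v_{\infty}\}]$, and let $\phi \in R$ be the sum of the squares of a set of generators of the ideal of $\Sigma$. Then $\phi > 0$ on $M$, and $\phi$ tends to $0$ at the endpoints. Near an endpoint, the distance from $y_1(x)$ to the complement of $\Omega_x$, truncated at $1$, is a positive semi-algebraic function of $x$. So it is bounded below by a power of $\phi$. Using compactness away from the endpoints, we find $e \geq 1$ and $\varepsilon > 0$ such that for all $x \in M$, the ball of radius $\varepsilon\phi(x)^e$ around $s(x)$ lies in $\Omega_x$.

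The map $(s - y_1)/\phi^e$, extended by zero, is continuous on $C(\R)$. The $\Q$-algebra $R$ separates the points of $C(\R)$. By the Stone--Weierstrass theorem, some $w \in R^m$ is thus uniformly within $\varepsilon$ of this map. Then $y = y_1 + \phi^e w$ has the required property.
\end{proof}

\vskip1mm

\noindent {\bf 5.2. Proof of Theorem \ref{T:I3}.} By twisting, it is enough to show that a torsor $E$ that is trivial over $L$ and over all $K_v$ is trivial. Its Rost invariant $\rho \in H^3(K,\mu_2)$ vanishes over every $K_v$.

Suppose that $\mathrm{char}\: K > 0$. The unramified $H^3$ of a smooth projective surface over a finite field vanishes \cite[Theorem 0.7]{Kato}, so $\rho = 0$. As $K$ is a $C_3$-field, we have $u(K) \leq 8$, and Theorem \ref{T:I2} applies.

Now let $K = k(C)$ as in \S5.1, and let $\mathfrak{p}$ be a place of $k$. Every discrete valuation of $k_{\mathfrak{p}}(C)$ is trivial or discrete on $K$, so $\rho$ is everywhere unramified over $k_{\mathfrak{p}}(C)$. For finite $\mathfrak{p}$, it therefore vanishes over this field \cite[Proposition 5.2]{Kato}. The orderings coming from the $K_v$ are dense among all orderings of $K$, so $\rho$ vanishes over every real closure. For infinite $\mathfrak{p}$, this implies that it vanishes over $k_{\mathfrak{p}}(C)$, which has virtual cohomological dimension $1$. The map $H^3(K,\mu_2) \to \prod_{\mathfrak{p}} H^3(k_{\mathfrak{p}}(C),\mu_2)$ is injective \cite[Theorem 0.8]{Kato}, so $\rho = 0$. By Proposition \ref{P:sign}, $E$ comes from a positive class, and by Theorem \ref{T:kernel} it is trivial. \hfill $\Box$

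\section{Groups with good reduction}\label{S:GR}

\noindent {\bf 6.1. Preliminary remarks.} Let $K$ and $V$ be as in Theorem \ref{T:I1}. Replacing the model by an open subscheme only strengthens the assertion. Its Picard group modulo $2$ is finite, so we may assume that the model is regular, that $6$ is invertible on it, and that
\begin{equation}\label{E:Pic}
K^{\times} \longrightarrow \bigoplus_{v \in V} \Z/2\Z, \quad a \mapsto (v(a))_v, \quad \text{is surjective.}
\end{equation}
In case (c), we may also assume that the model is an open subset $W$ of $\mathbb{A}^3$.

Let $H^i(K,\mu_2)_V$ be the group of classes with zero residue at all $v \in V$. {\it These groups are finite for $i \leq 3$.} This is proved in \cite{CRR1} in case (a), and in \cite{Ra} in case (b). In case (c), the Bloch--Ogus spectral sequence \cite{BO} shows that the finite group $H^i_{\text{\'et}}(W,\mu_2)$ maps onto $H^i(K,\mu_2)_V$; for $i = 3$ this uses $\mathrm{CH}^2(W) = 0$. Applying multiplication by $2$, we see that the unramified elements of $H^3(K,\Q/\Z(2))$ killed by $4$ also form a finite group.

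Unless $K$ is the function field of a curve over a number field, all finite extensions of $K$ satisfy (U). In positive characteristic this holds because they are $C_4$-fields, and in case (b) it is a theorem of Leep \cite{Leep}. In the remaining case, all finite extensions satisfy (T).

\vskip1mm

\noindent {\bf 6.2. Unramified torsors.} Let $G$ be a simply connected $K$-group with good reduction at all $v \in V$. Fix semi-simple models $\mathscr{G}_v$ over the rings $\mathcal{O}_v$, almost all of which come from one model over a finitely generated subring of $K$. We call $\xi \in H^1(K,G)$ {\it unramified at} $v$ if its image in $H^1(K_v,G)$ comes from $H^1(\mathcal{O}_v,\mathscr{G}_v)$. Every class is unramified at almost all $v \in V$, and we call it {\it unramified} if this holds for all $v \in V$. We can twist $G$ and its models by an unramified class, and the twisting bijection then preserves unramified classes.

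\begin{thm}\label{T:torsors}
Suppose that $G$ is quadratically split, of type ${}^2\!E_6$, $E_7$ or $E_8$. Then there are only finitely many unramified classes $\xi \in H^1(K,G)$ for which ${}_{\xi}G$ is quadratically split.
\end{thm}
\begin{proof}
Suppose that $\xi_1,\xi_2,\ldots$ are distinct classes of this kind. Over a field that splits both $G$ and ${}_{\xi_i}G$, the class $\xi_i$ comes from a split Borel subgroup, hence is trivial. So $4R_G(\xi_i) = 0$. By Lemma \ref{L:unram} and \S6.1, we may pass to a subsequence and assume that all $R_G(\xi_i)$ are equal.

If $K = k(C)$ with $k$ a number field, we make one more reduction. Choose a nonempty open set $U \subset C$ whose closed points belong to $V$, and over which $G$ has a semi-simple model inducing the $\mathscr{G}_v$. Each $\xi_i$ extends to a torsor $\mathscr{E}_i$ over $U$: spread it out over a smaller open set, and glue in the local torsors at the finitely many missing points. Pick a point in each component of $U(\R)$. Galois cohomology over $\R$ is finite, so we may assume that the fibers of all the $\mathscr{E}_i$ are isomorphic at each of these points. By \S5.1, the torsors $\mathrm{Isom}(\mathscr{E}_i,\mathscr{E}_j)$ then have real points above every point of $U(\R)$.

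Twisting by $\xi_1$, we may now assume in all cases that $R_G(\xi_i) = 0$, and that $\xi_i$ is trivial over every real closure of $K$. Let $L$ be a quadratic extension that splits $G$. We claim that every $\xi_i$ is trivial over $L$. In type ${}^2\!E_6$, the only quadratic extension that can split ${}_{\xi_i}G$ is $L$, and the claim follows from the first paragraph. In type $E_7$, it follows from Garibaldi's theorem. In type $E_8$, the class $\xi_i$ is trivial over an extension of $L$ of degree $\leq 2$, and we apply Lemma \ref{L:E8} over $L$.

If $K$ satisfies (U), Theorem \ref{T:I2} now shows that all the $\xi_i$ coincide, a contradiction. Otherwise $K = k(C)$. Choose an admissible torus $T$, and lift $\xi_i$ to $\eta_i \in H^1(K,T)$. The fields $K_v$ for $v \in C \setminus U$ have finitely many orderings in all. So there are $i \neq j$ such that $\eta_j - \eta_i$ is positive over each of these fields. Let $E$ be the torsor under ${}_{\eta_i}G$ defined by $\eta_j - \eta_i$; it is the generic fiber of $\mathrm{Isom}(\mathscr{E}_i,\mathscr{E}_j)$.

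We check the hypothesis of Proposition \ref{P:sign} for $E$. At $v \notin U$ it holds by the choice of $i$ and $j$. At $v \in U$, the fiber of $\mathrm{Isom}(\mathscr{E}_i,\mathscr{E}_j)$ is a torsor under a simply connected group over the number field $k(v)$, and it is trivial at all real places. By the theorem of Kneser, Harder and Chernousov \cite[Theorem 6.6]{PlRa}, it is trivial. Hence $E(K_v) \neq \emptyset$ by Hensel's lemma.

Thus $E$ comes from a positive class. Its Rost invariant is zero, so $E$ is trivial by Theorem \ref{T:kernel}. This means that $\xi_i = \xi_j$, a contradiction.
\end{proof}

\noindent {\bf Remark.} In the language of \cite{ARR}, this gives the following. Let $R$ be the coordinate ring of an affine model of $K$, let $R'/R$ be a quadratic \'etale extension, and let $\mathscr{G}$ be a simply connected $R$-group of one of the above types that splits over $R'$. Then $H^1(\mathrm{Gal}(R'/R),\mathscr{G}(R'))$ has finite image in $H^1(K,\mathscr{G})$.

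\vskip2mm

\noindent {\bf 6.3. Proof of Theorem \ref{T:I1}.} If a group of type $E_6$ has good reduction on $V$, then its quadratic Dynkin algebra defines a class in $H^1(K,\mu_2)_V$. If a group of type $E_7$ does, then its Tits class lies in $H^2(K,\mu_2)_V$. By \S6.1, it is therefore enough to consider the groups $G'$ in the theorem that are inner forms of a fixed one, $G$, and in type $E_7$ have the same Tits class as $G$. In type ${}^1\!E_6$ we take $G$ split. Let $Z$ be the center of $G$, and let $\bar{\xi} \in H^1(K,G/Z)$ define $G'$.

We claim that $\bar{\xi}$ lifts to an unramified class in $H^1(K,G)$. Its coboundary in $H^2(K,Z)$ vanishes. In type $E_7$, it is the difference of the Tits classes. In type $E_6$, it is killed by $3$ and by an extension of degree dividing $4$. So there is a lift $\xi \in H^1(K,G)$.

Let $v \in V$, and let $\mathscr{G}'_v$ be a semi-simple model of $G'$. The inner twisting selects a $K_v$-point of the finite \'etale scheme of outer isomorphisms from $\mathscr{G}_v$ to $\mathscr{G}'_v$, and this point extends to $\mathcal{O}_v$. Its preimage in $\mathrm{Isom}(\mathscr{G}_v,\mathscr{G}'_v)$ is a $\mathscr{G}_v/Z$-torsor extending $\bar{\xi}$. Since $H^2(\mathcal{O}_v,Z) \to H^2(K_v,Z)$ is injective, this torsor lifts to $\mathscr{G}_v$. So there is $\zeta_v \in H^1(K_v,Z)$ such that $\zeta_v \cdot \xi$ is unramified at $v$, and we can take $\zeta_v = 1$ for almost all $v$. In type $E_8$ this proves the claim, as $Z = 1$.

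In type $E_7$ we have $Z = \mu_2$. By (\ref{E:Pic}), there is $a \in K^{\times}$ with $v(a) \equiv v(\zeta_v) \pmod 2$ for all $v$, and then $(a) \cdot \xi$ is unramified. In type $E_6$, the group $G'$ has a maximal torus $T'$ split by a quadratic extension (\S2.2). The map $H^1(K_v,Z) \to H^1(K_v,T')$ is zero, since its source is killed by $3$ and its target by $2$. Hence $\zeta_v \cdot \xi = \xi$, and $\xi$ itself is unramified.

In types ${}^2\!E_6$, $E_7$ and $E_8$, the theorem now follows from Theorem \ref{T:torsors}. In type ${}^1\!E_6$, the element $\sigma$ acts on $T'$ as the longest element of the Weyl group. So $T'$ has a split subtorus of rank $2$, whose centralizer is of type $D_4$. Consequently, $\xi$ comes from the corresponding split Levi subgroup of $G$, hence from its derived group $\mathrm{Spin}_8$. This yields an $8$-dimensional form $q \in I^3K$ with $e_3(q) = R_G(\xi)$. The form $q$ is similar to a Pfister form, which is determined by $e_3(q)$. Either $G'$ is split, or it has index ${}^1\!E_{6,2}^{28}$ and anisotropic kernel $\mathrm{Spin}(q)$, and is then determined by this Pfister form \cite{Tits}. By Lemma \ref{L:unram}, $R_G(\xi)$ lies in the finite group $H^3(K,\mu_2)_V$, which completes the proof. \hfill $\Box$

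\vskip2mm

\noindent {\bf 6.4. The genus.} The {\it genus} of an absolutely almost simple simply connected $K$-group $G$ is the set of isomorphism classes of inner forms of $G$ that have the same isomorphism classes of maximal $K$-tori as $G$. It is conjectured to be finite over finitely generated fields of good characteristic \cite[Conjecture 8.10]{RR}.

\begin{cor}\label{C:genus}
Let $K$ be as in Theorem \ref{T:I1}. Then every quadratically split simply connected $K$-group $G$ of type $E_6$, $E_7$ or $E_8$ has finite genus.
\end{cor}
\begin{proof}
Choose $V$ so that $G$ has good reduction at all $v \in V$. Then every $G'$ in the genus also has good reduction at all $v \in V$. This is \cite[Theorem 1.1]{CRR2} in cases (a) and (c), and \cite[Theorem 1.5]{Ra} in case (b). Since $G$ has a maximal torus split by a quadratic extension, so does $G'$. Thus $G'$ is quadratically split, and Theorem \ref{T:I1} applies.
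\end{proof}

\end{document}
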